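\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{nntheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\wG}{\widetilde G}
\newcommand{\wL}{\widetilde L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
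\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\DD}{DD}

\begin{document}
\title{Anomalous Actions of Locally Compact Groups\\ on Kirchberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every class in $H^3(G,\T)$, for $G$ a second countable
locally compact group, is the lifting obstruction of a $G$-kernel on the Cuntz
algebra $\cO_2$. For compact groups we then find a sharp bound on the $K$-theory
of the algebras on which a given class can occur. For $SU(2)$ and levels not
divisible by four this leads to the complete list of such Kirchberg algebras in
the UCT class. Finally, for amenable groups the obstruction is shown to classify
the $G$-kernels that absorb a model action.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetry of an operator algebra $A$ is often defined only up to inner
automorphisms. It is then a homomorphism $G\to\Out(A)$, called a $G$-kernel. If
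$A$ has trivial centre, the attempt to lift it to an action meets an obstruction
in $H^3(G,\T)$, known in physics as the anomaly. The realization problem asks
which classes occur on a given algebra. For a locally compact group the
appropriate cohomology is that of Borel cochains \cite{Moo,Sut}. If $G$ is
compact, simple and 1-connected, then $H^3(G,\T)\cong\Z$, and the integer
attached to a class is its level.

Let us recall what is known. On the hyperfinite $\mathrm{II}_1$ factor all
classes of all countable groups occur, by work of Connes \cite{Con} and V.~Jones
\cite{VJ}, and for amenable groups the obstruction is a complete invariant
\cite{Ocn}. Bischoff and Karmakar \cite{BK} have recently used loop group nets to
realize all classes of compact, simply connected, semisimple Lie groups on the
hyperfinite $\mathrm{III}_1$ factor.

For simple $C^*$-algebras the results concern discrete groups. All classes of a
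finite group $G$ occur on the UHF algebra $M_{|G|^\infty}$, and all classes of a
countable group occur on $\cO_2$; see \cite[Theorems 2.3 and 2.4]{Izu} and
\cite{CJ,EGP}. There are $K$-theoretic restrictions on other algebras
\cite{EGP,Izu} and classification theorems for finite groups \cite{GP,GPS}.

The usual construction in the discrete case kills the class on an extension of
$G$ and takes a twisted crossed product by the kernel. For $SU(2)$ no extension
by a finite-dimensional Lie group can do this, because all of them split. Nor
does a $G$-kernel on a factor come with an invariant subalgebra that is
separable, nuclear and simple. To our knowledge it has been open whether any
nonzero level occurs on such a $C^*$-algebra. We settle the existence question
for all groups at once.

\begin{nntheorem}[Theorem \ref{thm:main}]
Let $G$ be a second countable locally compact group. Every class in $H^3(G,\T)$
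is the obstruction of a faithful $G$-kernel on $\cO_2$.
\end{nntheorem}

The idea comes from the string group model of Nikolaus, Sachse and Wockel
\cite{NSW}, which builds on a construction of Stolz. They consider a bundle over
$G$ to which the translations do not lift as an action, and replace $G$ by a
group of lifts, an extension of $G$ by a gauge group. Averaging over $G$ reduces
the central part of the gauge group to a circle. They also observe that their
group acts on a continuous trace algebra with spectrum $G$.

In Section \ref{sec:gauge} we attach such an extension and such an algebra
$\cA_\omega$ to every Borel cocycle $\omega$. In Section \ref{sec:simple} we make
the algebra simple, using a Toeplitz--Pimsner algebra as in Kumjian \cite{Kum}
and, for group actions, Meyer \cite{Mey}. Kitamura \cite{Kit} has used Pimsner
algebras in a similar way for discrete tensor categories. The point here is to
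find a bimodule on which the anomaly cancels.

The algebra $\cA_\omega$ also controls all other examples. Let $G$ be compact,
simple and 1-connected, and let $c(G,k)$ be the exponent of its $k$-twisted
$K$-homology. This is a divisor of $k$, computed by Braun and Douglas
\cite{Bra,Dou}.

\begin{nntheorem}[Corollary \ref{cor:level}]
If a separable simple $C^*$-algebra $A$ has a $G$-kernel of level $k\neq0$, then
$c(G,k)\cdot 1_A=0$ in $KK(A,A)$. There is a Kirchberg algebra with such a
$G$-kernel for which $1_A$ has order exactly $c(G,k)$.
\end{nntheorem}

So, in contrast to the case of finite groups, a nonzero level never occurs on a
unital stably finite algebra. For $SU(2)$ there is a converse.

\begin{nntheorem}[Theorem \ref{thm:su2}]
Let $k\ne0$ and let $B$ be a Kirchberg algebra satisfying the UCT. Assume that
$4\nmid k$ or that $K_*(B)$ has no $2$-torsion. Then $B$ has a faithful
$SU(2)$-kernel of level $k$ if and only if $k\cdot K_*(B)=0$.
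\end{nntheorem}

We do not settle the remaining $2$-primary case (Problem \ref{prob}). Section
\ref{sec:comparison} combines the existence theorem with the classification of
actions by Gabe and Szab\'o \cite{GS}. It involves an explicit model action
$\delta$ on $\cO_2\otimes\K$.

\begin{nntheorem}[Theorem \ref{thm:comparison}]
Let $G$ be amenable. The obstruction is a bijection from the conjugacy classes of
$\delta$-absorbing $G$-kernels on $\cO_2\otimes\K$ onto $H^3(G,\T)$.
\end{nntheorem}

An appendix supplies the facts about induced algebras that we need for groups
which are not locally compact.

\section{Preliminaries on $G$-kernels}

We use the following conventions.
\begin{itemize}
\item $G$ is a second countable locally compact group with a left Haar measure,
and $\lambda$ is its left regular representation.
\item $H^n(G,-)$ is Moore's cohomology \cite{Moo}. Cochains are Borel and
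normalized.
\item $C^*$-algebras, other than multiplier algebras, are separable and nonzero.
Tensor products are minimal, and $\K$ denotes the compact operators.
\item $\Aut(A)$ has the point-norm topology, and the unitary group $UM(A)$ of the
multiplier algebra has the strict topology. Both are Polish groups.
\end{itemize}
Borel homomorphisms of Polish groups are continuous. Continuous surjective ones
are open, quotient maps by closed subgroups have Borel sections, and injective
Borel maps of Polish spaces have Borel inverses on their images \cite{Kec}.

A Kirchberg algebra is a simple, nuclear, purely infinite $C^*$-algebra. It is
unital or stable, and it absorbs $\cO_\infty$. The tensor product of a simple
nuclear algebra with $\cO_\infty$ is a Kirchberg algebra. By the
Kirchberg--Phillips theorem, $KK$-equivalent stable Kirchberg algebras are
isomorphic. For all of this see \cite{Ror}.

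\begin{definition}
Let $\omega$ be a $\T$-valued $3$-cocycle on $G$. An \emph{$\omega$-anomalous
action} on $A$ consists of Borel maps $\alpha\colon G\to\Aut(A)$ and
$u\colon G\times G\to UM(A)$ with $\alpha_e=\id$, $u(e,g)=u(g,e)=1$ and
\begin{align}
\alpha_g\alpha_h&=\Ad u(g,h)\circ\alpha_{gh},\label{eq:act}\\
\alpha_g(u(h,l))\,u(g,hl)&=\omega(g,h,l)\,u(g,h)\,u(gh,l).\label{eq:coc}
\end{align}
\end{definition}

Multiplying $u$ by a scalar cochain changes $\omega$ by a coboundary, so
existence depends only on the class $[\omega]$. Cocycles multiply under tensor
products. A countable direct sum of $\omega$-anomalous actions is again
$\omega$-anomalous.

\begin{definition}
A \emph{$G$-kernel} on a simple $C^*$-algebra $A$ is a homomorphism
$\theta\colon G\to\Out(A)=\Aut(A)/\Ad UM(A)$ that has a Borel lift to $\Aut(A)$.
It is \emph{faithful} if it is injective. Two $G$-kernels are \emph{conjugate},
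written $\theta\cong\theta'$, if an isomorphism of the algebras carries one to
the other.
\end{definition}

Let $\alpha$ be a Borel lift of $\theta$. Since $\Ad$ is injective on $UM(A)/\T$,
there is a Borel map $u$ satisfying \eqref{eq:act}. Then \eqref{eq:coc} defines a
cocycle $\omega$. Its class $\ob(\theta)\in H^3(G,\T)$ is independent of the
choices and is called the \emph{obstruction} of $\theta$.

The next two lemmas are standard devices for making a $G$-kernel faithful and for
passing to a corner. We present $\cO_\infty$ by generators $s(\xi)$, linear in
$\xi\in\ell^2\otimes L^2(G)$, with $s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1$. The
formula $\kappa_g(s(\xi))=s((1\otimes\lambda_g)\xi)$ defines a continuous action
of $G$.

\begin{lemma}\label{lem:outer}
If $g\neq e$ and $\varphi\in\Aut(A)$, then $\varphi\otimes\kappa_g$ is not inner.
\end{lemma}

\begin{proof}
Choose a unit vector $\xi\in L^2(G)$ orthogonal to $\lambda_g\xi$. Put
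$s_j=1\otimes s(e_j\otimes\xi)$ and $t_j=1\otimes s(e_j\otimes\lambda_g\xi)$,
where $(e_j)$ is the basis of $\ell^2$. Checking on monomials shows that
$t_j^*ys_j\to0$ for all $y\in A\otimes\cO_\infty$. If
$\varphi\otimes\kappa_g=\Ad w$, then $ws_j=t_jw$. Hence $y=(a\otimes1)w$
satisfies $t_j^*ys_j=y$ for every $a\in A$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $(\alpha,u)$ be an $\omega$-anomalous action on a Kirchberg algebra $B$, and
let $p\in B$ be a nonzero projection. If $K_0(B)=0$ or $G$ is connected, then
$pBp$ has an $\omega$-anomalous action.
\end{lemma}

\begin{proof}
The stabilizer of $[p]\in K_0(B)$ is a Borel subgroup of countable index. It has
positive measure, so it is open. In both cases it is therefore all of $G$. As $B$
is purely infinite and simple, every $\alpha_g(p)$ is equivalent to $p$.

Choose a dense sequence $(p_i)$ among the projections equivalent to $p$, and
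$w_i\in B$ with $w_i^*w_i=p_i$ and $w_iw_i^*=p$. We take $p_1=w_1=p$. For
$q=\alpha_g(p)$ let $i$ be minimal with $\|q-p_i\|<1$, and put
$v_g=w_ip_iq(qp_iq)^{-1/2}$, the inverse being taken in $qBq$. Then $v$ is Borel,
$v_g^*v_g=\alpha_g(p)$ and $v_gv_g^*=p$. Substitution in \eqref{eq:act} and
\eqref{eq:coc} shows that
\[
a\mapsto v_g\alpha_g(a)v_g^*\qquad\text{and}\qquad
v_g\,\alpha_g(v_h)\,u(g,h)\,v_{gh}^*
\]
form an $\omega$-anomalous action on $pBp$.
\end{proof}

\section{The gauge extension of $G$ and its algebra}\label{sec:gauge}

Fix a $3$-cocycle $\omega$. Let $N$ be the unitary group of $L^\infty(G)$ with
the strong operator topology. It is a Polish $G$-module under
$(g\cdot n)(x)=n(g^{-1}x)$, and it plays the part of the gauge group. Put
$\sigma(g,h)(x)=\omega(x^{-1},g,h)$. The cocycle identity for $\omega$ at
$(x^{-1},g,h,l)$ says that
\begin{equation}\label{eq:sigma}
(g\cdot\sigma(h,l))\,\sigma(g,hl)=\omega(g,h,l)\,\sigma(g,h)\,\sigma(gh,l)
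\end{equation}
at every point $x$. In particular $\sigma$ is a Borel $2$-cocycle with values in
$\bar N=N/\T$.

\begin{definition}
The \emph{gauge extension} $\wG$ is $\bar N\times G$ with the product
\[
(\bar n,g)(\bar m,h)=\big(\,\overline{n\,(g\cdot m)\,\sigma(g,h)},\,gh\big).
\]
For a closed subgroup $L\subset G$ we write $\wL$ for its preimage in $\wG$.
\end{definition}

By \cite[Theorem 10]{Moo}, $\wG$ has a Polish group topology, with the product
Borel structure, for which $\bar N\to\wG\to G$ is a topological extension. It
acts on $N$ through $G$, and $N\to\wG$ is a crossed module with kernel $\T$ and
cokernel $G$. We use actions of crossed modules as in \cite{BMZ}.

\begin{definition}
A \emph{strict action} of $\wL$ on $D$ is a pair of continuous homomorphisms
$\beta\colon\wL\to\Aut(D)$ and $U\colon N\to UM(D)$ such that
\[
U(t)=t1,\qquad \beta_{\bar n}=\Ad U(n),\qquad \beta_\eta(U(n))=U(\eta\cdot n)
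\]
for $t\in\T$, $n\in N$ and $\eta\in\wL$.
\end{definition}

By \eqref{eq:sigma}, a strict action of $\wG$ gives the $\omega$-anomalous action
$\alpha_g=\beta_{(1,g)}$, $u(g,h)=U(\sigma(g,h))$. The converse holds after
stabilization. This is the argument of Packer and Raeburn \cite{PR}, with the
anomaly carried along.

\begin{lemma}\label{lem:strict}
Let $(\beta,v)$ be an $\omega|_L$-anomalous action of $L$ on $B$. Then $\wL$ has
a strict action $(\beta',U)$ on $\K(L^2G)\otimes B$ such that $U(n)=n\otimes1$
and $\beta'_{(\bar n,g)}$ differs from $\Ad\lambda_g\otimes\beta_g$ by an inner
automorphism.
\end{lemma}

\begin{proof}
A Borel function $F\colon G\to UM(B)$ defines a unitary multiplier of
$\K(L^2G)\otimes B$. The automorphism $\beta^0_g=\Ad\lambda_g\otimes\beta_g$
sends it to the function $x\mapsto\beta_g(F(g^{-1}x))$. For $g,h\in L$ consider
the function $z(g,h)=\sigma(g,h)^{-1}v(g,h)$. By \eqref{eq:coc} and
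\eqref{eq:sigma} we have, at every point,
\begin{equation}\label{eq:z}
\beta^0_g(z(h,l))\,z(g,hl)=z(g,h)\,z(gh,l).
\end{equation}
Choose a Borel map $r\colon G\to L$ with $r(gx)=g\,r(x)$ for $g\in L$, and put
\[
W_g(x)=z\big(g,r(g^{-1}x)\big)(x)^*.
\]
Evaluating \eqref{eq:z} at $x$ with $l=r(h^{-1}g^{-1}x)$ gives
\[
W_g\,\beta^0_g(W_h)\,v(g,h)=\sigma(g,h)\,W_{gh}.
\]
The $W_g$ commute with $U(N)$, and $\beta_g^0(U(n))=U(g\cdot n)$. It follows that
$\beta'_{(\bar n,g)}=\Ad(U(n)W_g)\circ\beta^0_g$ is a homomorphism satisfying the
required identities. It is Borel by Fubini's theorem, hence continuous.
\end{proof}

Given a strict action $(\beta,U)$ of $\wL$ on $D$, let $\Ind_LD$ be the algebra
of continuous functions $f\colon\wG\to D$ such that
$f(\gamma\eta)=\beta_\eta^{-1}(f(\gamma))$ for $\eta\in\wL$ and
$\|f(\cdot)\|\in C_0(G/L)$. By Lemma \ref{lem:app}, it is a separable
$C_0(G/L)$-algebra all of whose fibres are isomorphic to $D$.

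\begin{proposition}\label{prop:ind}
The formulas
\[
(\alpha_{\gamma'}f)(\gamma)=f(\gamma'^{-1}\gamma),\qquad
(\widehat U(n)f)(\gamma)=U(\gamma^{-1}\cdot n)f(\gamma)
\]
define a strict action of $\wG$ on $\Ind_LD$. In particular $\Ind_LD$ has an
$\omega$-anomalous action of $G$.
\end{proposition}

\begin{proof}
The function $\gamma\mapsto U(\gamma^{-1}\cdot n)$ is strictly continuous and
$\wL$-equivariant, so it is a unitary multiplier. Clearly $\widehat U(t)=t1$ and
$\alpha_{\gamma'}(\widehat U(n))=\widehat U(\gamma'\cdot n)$. With
$m=\gamma^{-1}\cdot n$ we have $\bar n^{-1}\gamma=\gamma\bar m^{-1}$, and so
\[
(\alpha_{\bar n}f)(\gamma)=\beta_{\bar m}(f(\gamma))=U(m)f(\gamma)U(m)^*.
\]
Thus $\alpha_{\bar n}=\Ad\widehat U(n)$. Continuity of $\alpha$ and $\widehat U$
follows from part 3 of Lemma \ref{lem:app}.
\end{proof}

\begin{definition}
We put $\cA_\omega=\Ind_{\{e\}}\K(L^2G)$, where $N$ acts on $L^2(G)$ by
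multiplication. We write $\ev\colon\cA_\omega\to\K$ for evaluation at $1\in\wG$.
\end{definition}

Related algebras appear for abelian groups and tricharacters in \cite{BHM}. The
algebra $\cA_\omega$ is liminal with spectrum $G$, so it is nuclear and satisfies
the UCT. Like every liminal algebra it has a nonzero ideal with continuous trace
\cite[\S\S4.4--4.5]{Dix}. Since $\wG$ acts transitively on the spectrum, Fell's
condition holds everywhere. Hence $\cA_\omega$ has continuous trace and a
Dixmier--Douady class $\DD(\cA_\omega)$ in the \v Cech cohomology
$\check H^3(G;\Z)$ of the space $G$. For this theory we refer to \cite{RW}.

\begin{proposition}\label{prop:triv}
If $A$ has an $\omega$-anomalous action, then there is a $C_0(G)$-linear
isomorphism
\[
\Theta\colon\cA_\omega\otimes A\to C_0(G,\K\otimes A)
\]
whose composite with evaluation at $e$ is $\ev\otimes\id_A$.
\end{proposition}

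\begin{proof}
The natural embedding of $\cA_\omega\otimes A$ in
$\Ind_{\{e\}}(\K(L^2G)\otimes A)$ is $C_0(G)$-linear and maps onto every fibre,
so it is an isomorphism. Let $\alpha'$ be the strict action of $\wG$ from Lemma
\ref{lem:strict}. Put $\Theta(f)(g)=\alpha'_\gamma(f(\gamma))$ for any
$\gamma\in\wG$ over $g$. This is independent of $\gamma$, and it is continuous
because $\wG\to G$ is open. The inverse sends $F$ to
$\gamma\mapsto\alpha'^{-1}_\gamma(F(g))$.
\end{proof}

\begin{corollary}\label{cor:dd}
Suppose that a continuous trace algebra $A$ with spectrum $G$ has an
$\omega$-anomalous action covering the left translations. Then
$\DD(A)=\DD(\cA_\omega)$. Consequently $[\omega]\mapsto\DD(\cA_\omega)$ is a
well-defined homomorphism $\tau\colon H^3(G,\T)\to\check H^3(G;\Z)$.
\end{corollary}

\begin{proof}
On spectra $\Theta$ induces the map $(g,x)\mapsto(g,gx)$. Restricting to $x=e$
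identifies $\cA_\omega\otimes A_e$ with $\K\otimes A$ over $G$, where $A_e$ is
the fibre at $e$. This proves the first claim. For the second, apply the first to
$\cA_\omega$ with $u$ multiplied by a scalar cochain, and to
$\cA_\omega\otimes_{C_0(G)}\cA_{\omega'}$ with the diagonal action.
\end{proof}

For the groups considered in \cite{NSW} we now identify $\tau$. The proof is
their construction, written with Borel cocycles.

\begin{proposition}\label{prop:level}
If $G$ is compact, simple and 1-connected, then $\tau$ is an isomorphism onto
$H^3(G;\Z)\cong\Z$.
\end{proposition}

\begin{proof}
For Fr\'echet modules, Borel and continuous cohomology agree
\cite[Theorem A]{AM}. For compact $G$ they therefore vanish in positive degrees.
Together with Wigner's theorem $H^4(G,\Z)\cong H^4(BG;\Z)$ \cite{Wig}, this gives
$H^3(G,\T)\cong\Z$. So it suffices to show that $\tau$ is onto.

Let $A$ be a stable continuous trace algebra with spectrum $G$ and any
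Dixmier--Douady class. The automorphisms of $A$ that cover a left translation
form a Polish group. It maps onto $G$, since translations preserve $\DD(A)$. The
kernel is $\Ad UM(A)$, since $H^2(G;\Z)=0$ \cite[Chapter 5]{RW}. Borel sections
give $\alpha$ and $u$ satisfying \eqref{eq:act}, and \eqref{eq:coc} holds with a
cocycle taking values in $C(G,\T)$.

As $G$ is 1-connected, each element of $C(G,\T)$ is uniquely of the form
$te^{2\pi i\phi}$, with $t\in\T$ and $\phi$ in the Banach space $V$ of real
continuous functions of Haar integral zero. Thus $C(G,\T)\cong\T\times V$ as
$G$-modules. Since $H^3(G,V)=0$, we can multiply $u$ by central unitaries so that
the cocycle $\omega$ becomes scalar. Then $\tau[\omega]=\DD(A)$ by Corollary
\ref{cor:dd}.
\end{proof}

For these groups we fix a generator of $H^3(G;\Z)$ and call the integer
$\tau[\omega]$ the \emph{level}.

\section{Anomalous actions on simple algebras}\label{sec:simple}

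We now remove the centre of $\cA_\omega$ without changing its $KK$-class. For an
ordinary action one builds a bimodule from a covariant representation. An
anomalous action has no such representation. The substitute is to twist both
tensor factors of the bimodule, by opposite cocycles.

\begin{proposition}\label{prop:toeplitz}
Let $(\alpha,u)$ be an $\omega$-anomalous action on a nuclear $C^*$-algebra $A$.
Then it extends to a simple nuclear $C^*$-algebra $\cT\supset A$ for which the
inclusion is a $KK$-equivalence.
\end{proposition}

\begin{proof}
Choose a faithful nondegenerate representation $\pi$ of $A$, of infinite
multiplicity, on a separable Hilbert space $\cH_0$. On $\cH=L^2(G,\cH_0)$ put
\[
(\rho(a)\xi)(x)=\pi(\alpha_x^{-1}(a))\,\xi(x).
\]
This representation is again faithful, nondegenerate and of infinite
multiplicity. Let $E=\cH\otimes A$ be the Hilbert $A$-module with left action
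$\rho\otimes1$. Let $\cT$ be its Toeplitz algebra, generated by $A$ and the
creation operators $T_\xi$ on the Fock module $\bigoplus_{j\ge0}E^{\otimes j}$.
It contains $A$ nondegenerately. The inclusion is a $KK$-equivalence by
\cite[Theorem 4.4]{Pim}, and $\cT$ is nuclear by \cite[Theorem 7.2]{Kat}.

We first extend the action. The Bochner space $L^2(G,\cH_0\otimes A)$ maps
contractively into $E$ with dense range. On it we define
\begin{equation}\label{eq:V}
(V_g\xi)(gy)=\Big(\pi\big(\alpha_{gy}^{-1}(u(g,y))\big)\otimes u(g,y)^*\Big)
(1\otimes\alpha_g)\,\xi(y).
\end{equation}
This is a bijection with
$\langle V_g\xi,V_g\eta\rangle=\alpha_g(\langle\xi,\eta\rangle)$, so it extends
to $E$. Equation \eqref{eq:act} gives
\begin{equation}\label{eq:inv}
\alpha_{gy}^{-1}\alpha_g=\Ad\big(\alpha_{gy}^{-1}(u(g,y))\big)\circ\alpha_y^{-1},
\end{equation}
and therefore $V_g(a\xi b)=\alpha_g(a)V_g(\xi)\alpha_g(b)$. Hence $\alpha_g$
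extends to an automorphism $\beta_g$ of $\cT$ with
$\beta_g(T_\xi)=T_{V_g\xi}$. By Fubini's theorem $\beta$ is Borel.

Next we compute $(V_gV_h\xi)(ghy)$. By \eqref{eq:inv} and \eqref{eq:coc}, the
unitary acting on $\cH_0$ is the image under $\pi$ of
\begin{align*}
\alpha_{ghy}^{-1}(u(g,hy))\,\alpha_{hy}^{-1}(u(h,y))
&=\alpha_{ghy}^{-1}\big(\alpha_g(u(h,y))\,u(g,hy)\big)\\
&=\omega(g,h,y)\,\alpha_{ghy}^{-1}\big(u(g,h)\,u(gh,y)\big).
\end{align*}
On the factor $A$, an element $a$ is sent to
\[
u(g,hy)^*\,\alpha_g(u(h,y))^*\,\alpha_g\alpha_h(a)
=\overline{\omega(g,h,y)}\;u(gh,y)^*\,\alpha_{gh}(a)\,u(g,h)^*.
\]
The two scalars cancel, which leaves
\[
V_gV_h\xi=u(g,h)\cdot V_{gh}\xi\cdot u(g,h)^*.
\]
So \eqref{eq:act} holds for $\beta$, with $u$ regarded as a map into $UM(\cT)$.
Equation \eqref{eq:coc} is inherited from $A$.

It remains to prove simplicity; compare \cite{Kum} for unital $A$. Write
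$\cH=\ell^2\otimes\cH_1$ and $\rho=1\otimes\rho_1$. Let $P\colon\cT\to A$ be
compression to $E^{\otimes0}$. For $\xi\in\cH_1$ and $b\in A$ put
$\zeta_j=e_j\otimes\xi\otimes b\in E$. We claim that
\begin{equation}\label{eq:limit}
T_{\zeta_j}^*\,y\,T_{\zeta_j}\longrightarrow
\langle\xi,\rho_1(P(y))\xi\rangle\,b^*b\qquad(y\in\cT).
\end{equation}
For $y\in A$ this is an equality. If $y=T_\mu T_\nu^*$ with $\mu$ or $\nu$ of
positive degree, then $P(y)=0$. The left side then tends to $0$, because
$\langle\eta,\zeta_j\rangle\to0$ for all $\eta\in E$. These elements span a dense
subspace, which proves the claim.

Let $x$ be a nonzero positive element of an ideal $I\subset\cT$. Choose a finite
sum $\eta$ of homogeneous vectors in the Fock module with
$\langle\eta,x\eta\rangle\neq0$. Then $y=T_\eta^*xT_\eta\in I$ has
$P(y)=\langle\eta,x\eta\rangle\neq0$. Since $\rho_1$ is faithful,
\eqref{eq:limit} shows that $b^*b\in I$ for all $b\in A$. Thus $A\subset I$, and
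so $I=\cT$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $A$ be a nuclear $C^*$-algebra with an $\omega$-anomalous action, and let $B$
be a Kirchberg algebra that is $KK$-equivalent to $A$. Assume that $B$ is stable,
or that $K_0(B)=0$, or that $G$ is connected. Then $B$ has a faithful $G$-kernel
with obstruction $[\omega]$.
\end{theorem}

\begin{proof}
With $\cT$ as above, $\cT\otimes\cO_\infty\otimes\K$ is a stable Kirchberg
algebra with an $\omega$-anomalous action. It is isomorphic to $B\otimes\K$ by
the Kirchberg--Phillips theorem. If $B$ is not stable, it is a unital corner of
$B\otimes\K$, and Lemma \ref{lem:corner} applies. So in each case $B$ has an
$\omega$-anomalous action. Its tensor product with $\kappa$ defines a $G$-kernel
on $B\otimes\cO_\infty\cong B$, which is faithful by Lemma \ref{lem:outer}.
\end{proof}

\begin{theorem}\label{thm:main}
For every second countable locally compact group $G$, every class in $H^3(G,\T)$
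is the obstruction of a faithful $G$-kernel on $\cO_2$.
\end{theorem}

\begin{proof}
The algebra $\cA_\omega\otimes\cO_2$ is nuclear and has an $\omega$-anomalous
action by Proposition \ref{prop:ind}. Both it and $\cO_2$ are $KK$-equivalent to
$0$. Now apply Theorem \ref{thm:transfer}.
\end{proof}

\section{Anomalies and $K$-theory}\label{sec:K}

In this section $G$ is compact. We ask which algebras other than $\cO_2$ can
carry a given class.

\begin{definition}
Let $c(\omega)\in\{1,2,\dots,\infty\}$ be the order of $[\ev]$ in
$KK(\cA_\omega,\C)$.
\end{definition}

\begin{theorem}\label{thm:bound}
If $c(\omega)$ is finite and $A$ has an $\omega$-anomalous action, then
$c(\omega)\cdot1_A=0$ in $KK(A,A)$. For $A=\cA_\omega$ the order of $1_A$ equals
$c(\omega)$, and this is also the exponent of $KK_*(\cA_\omega,\C)$.
\end{theorem}

\begin{proof}
Let $\iota\colon\K\otimes A\to C(G,\K\otimes A)$ be the inclusion of the constant
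functions. By Proposition \ref{prop:triv},
\[
(\ev\otimes\id_A)\circ\Theta^{-1}\circ\iota=\id_{\K\otimes A}.
\]
Thus $1_A$ factors through $[\ev]\otimes1_A$, and the first claim follows from
the bilinearity of the Kasparov product. Now let $A=\cA_\omega$. Any integer that
annihilates $1_A$ annihilates the group $KK_*(A,\C)$, and this group contains
$[\ev]$. With the first claim this shows that the three numbers agree.
\end{proof}

Let $G$ be simple and 1-connected of rank $r$, and let $\omega$ have level
$k\neq0$. Then $KK_*(\cA_\omega,\C)$ is the $k$-twisted $K$-homology of $G$.
Douglas \cite{Dou} shows that it is isomorphic to
$\Lambda[x_1,\dots,x_{r-1}]\otimes\Z/c(G,k)$ for an explicit integer $c(G,k)$.
For instance, if $k>0$, then
\[
c(SU(r+1),k)=\gcd\Big\{\tbinom{k+i}{i}-1 : 1\le i\le r\Big\}.
\]
By Theorem \ref{thm:bound} we have $c(\omega)=c(G,k)$.

For $G=SU(2)$ the only differential in the Atiyah--Hirzebruch spectral sequence
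is $d_3=\pm k$. This gives $K_0(\cA_\omega)=0$ and $K_1(\cA_\omega)=\Z/k$
\cite{Ros}, and $c(SU(2),k)=|k|$. In general $c(G,k)$ divides $k$, because $\ev$
factors through the restriction of $\cA_\omega$ to a subgroup $SU(2)$ that
generates $H_3(G;\Z)$.

\begin{corollary}\label{cor:level}
Let $G$ be compact, simple and 1-connected, and let $k\neq0$.
\begin{enumerate}
\item If a simple $C^*$-algebra $A$ has a $G$-kernel of level $k$, then
$c(G,k)\cdot1_A=0$. In particular $A$ is neither $\cO_\infty$ nor unital and
stably finite.
\item There is a Kirchberg algebra $B$ with a faithful $G$-kernel of level $k$
for which $1_B$ has order $c(G,k)$.
\item The only unital Kirchberg algebra in the UCT class with a $G$-kernel of
level $\pm1$ is $\cO_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:bound}, since in the excluded
cases the unit has infinite order in $K_0$. For the second, apply Proposition
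\ref{prop:toeplitz} to $\cA_\omega$ and take $B=\cT\otimes\cO_\infty\otimes\K$ in
Theorem \ref{thm:transfer}. The third follows from $c(G,\pm1)=1$ and Theorem
\ref{thm:main}.
\end{proof}

To obtain a converse for $SU(2)$ we need algebras whose $K$-theory is a proper
quotient of $\Z/k$. They are induced from binary dihedral subgroups.

\begin{lemma}\label{lem:block}
Let $\omega$ be a cocycle of level $k\neq0$ on $G=SU(2)$, and let $m$ be a
positive odd divisor of $k$. There is a nuclear $C^*$-algebra $C$ in the UCT
class with an $\omega$-anomalous action such that
\[
K_0(C)=0,\qquad K_1(C)\cong\Z[\tfrac12]\big/(k/m).
\]
\end{lemma}

\begin{proof}
Let $L=\Z/m\rtimes\Z/4\subset SU(2)$ be the binary dihedral group of order $4m$.
By Proposition \ref{prop:level} the class $[\omega]$ is divisible by $k$, and
$4m$ annihilates $H^3(L,\T)$. Hence $4[\omega|_L]=0$. As $m$ is odd, the
$2$-primary part of $H^3(L,\T)$ is inflated from $\Z/4$. Every class of $\Z/4$
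occurs on $B=M_{2^\infty}$ by Connes' construction \cite{Con}; see
\cite[Theorem 2.3]{Izu}. So $L$ has an $\omega|_L$-anomalous action on $B$. Using
Lemma \ref{lem:strict} we put
\[
C=\Ind_L(\K(L^2G)\otimes B)\otimes\K .
\]
By Proposition \ref{prop:ind} it has an $\omega$-anomalous action of $G$.

Let $q\colon G\to M=G/L$ be the covering map. By construction $C$ is a subalgebra
of $\cA_\omega\otimes B\otimes\K$. For a small closed ball $Y\subset G$, the
inclusion identifies the restriction of $C$ to $q(Y)$ with the restriction of
$\cA_\omega\otimes B\otimes\K$ to $Y$. Indeed, it is isometric on these
restrictions and maps onto each fibre. So $C$ is the section algebra of a locally
trivial bundle over $M$ with fibre $B\otimes\K$. Filtering by the skeleta of a
triangulation shows that $C$ is nuclear and satisfies the UCT.

The same filtration gives a spectral sequence from $H^*(M;K_*(B))$ to $K_*(C)$.
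Here $K_1(B)=0$ and $K_0(B)=\Z[\frac12]$. The coefficients are untwisted, because
$\pi_1(M)=L$ is finite and the group of order automorphisms of $\Z[\frac12]$ is
torsion-free. The manifold $M$ is closed and oriented, and $H_1(M;\Z)=\Z/4$.
Hence its cohomology with these coefficients is $\Z[\frac12]$ in degrees $0$ and
$3$, and zero otherwise. The only differential $d_3$ is multiplication by some
$d\in\Z[\frac12]$.

Lift the triangulation to $G$. The inclusion of $C$ then maps this spectral
sequence to that of $\cA_\omega\otimes B\otimes\K$, in which $d_3=\pm k$. The map
is $q^*$, which is the identity on $H^0$ and multiplication by $4m$ on $H^3$.
Therefore $4md=\pm k$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:su2}
Let $k\neq0$ and let $B$ be a Kirchberg algebra satisfying the UCT. Assume that
$4\nmid k$ or that $K_*(B)$ has no $2$-torsion. Then $B$ has a faithful
$SU(2)$-kernel of level $k$ if and only if $k\cdot K_*(B)=0$.
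\end{theorem}

\begin{proof}
Necessity is Corollary \ref{cor:level}. Suppose that $k\cdot K_*(B)=0$, and fix
a cocycle $\omega$ of level $k$. An abelian group of bounded exponent is a direct
sum of cyclic groups. So $K_*(B)$ is a countable sum of groups $\Z/p^b$ with
$p^b\mid k$. For such a summand write $|k|=p^at$ with $p\nmid t$.

If $p$ is odd, take the algebra of Lemma \ref{lem:block} for $m=p^{a-b}$. If
$p=2$, then $a=b=1$ by hypothesis, and we take $\cA_\omega$. In both cases we
tensor with $M_{t^\infty}$, carrying the trivial action. The result has $K_0=0$
and $K_1=\Z/p^b$. Tensoring further with $C_0(\mathbb R)$ exchanges the two
degrees.

Let $A$ be the direct sum of $\cA_\omega\otimes\cO_2$ and one such algebra for
each summand. It is nuclear, satisfies the UCT, has an $\omega$-anomalous action,
and $K_*(A)\cong K_*(B)$. Hence $A$ is $KK$-equivalent to $B$. Since $SU(2)$ is
connected, Theorem \ref{thm:transfer} applies.
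\end{proof}

In particular, if $n$ is odd or $4\nmid k$, then the Cuntz algebra $\cO_{n+1}$
has an $SU(2)$-kernel of level $k$ precisely when $n$ divides $k$.

\begin{problem}\label{prob}
The proof also covers the case in which $2^a$ is the largest power of $2$
dividing $k$ and the $2$-primary part of $K_*(B)$ is a sum of copies of $\Z/2^a$.
We do not know whether the hypothesis at the prime $2$ can be dropped altogether.
The first case to decide is whether $\cO_3$ has an $SU(2)$-kernel of level $4$.
\end{problem}

\section{Comparison of $G$-kernels}\label{sec:comparison}

Let $G$ be amenable. Theorem \ref{thm:main} provides a $G$-kernel with the
opposite of any given obstruction. This lets us reduce the comparison of
$G$-kernels to that of ordinary actions. For finite groups, classification by
absorption of a model was developed in \cite{GP}.

\begin{definition}
The \emph{model action} is $\delta=\id\otimes\kappa^{\otimes\infty}$ on
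$(\cO_2\otimes\K)\otimes\cO_\infty^{\otimes\infty}\cong\cO_2\otimes\K$. A
$G$-kernel $\theta$ is \emph{$\delta$-absorbing} if
$\theta\otimes\delta\cong\theta$.
\end{definition}

We use the following theorem of Gabe and Szab\'o \cite{GS}: two amenable,
isometrically shift-absorbing actions on stable Kirchberg algebras are cocycle
conjugate if they are $KK^G$-equivalent. Amenability is automatic for our $G$. An
action is isometrically shift-absorbing if there is an equivariant linear map
$\mathfrak s$ from $L^2(G)$ to its central sequence algebra with
$\mathfrak s(\xi)^*\mathfrak s(\eta)=\langle\xi,\eta\rangle1$. Every action with
a tensor factor $\kappa^{\otimes\infty}$ has this property: let $\mathfrak s(\xi)$
be the sequence whose $j$th term is $s(e_1\otimes\xi)$ in the $j$th factor.

\begin{lemma}\label{lem:absorb}
Let $\theta$ be a $G$-kernel on a simple nuclear $C^*$-algebra. If
$\ob(\theta)=0$, then $\theta\otimes\delta\cong\delta$.
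\end{lemma}

\begin{proof}
Lift $\theta$ to an anomalous action with $\omega=1$. Then $\sigma=1$, so Lemma
\ref{lem:strict} lifts $\id_\K\otimes\theta$ to a continuous action $\alpha$ of
$G$. Since $\id_\K\otimes\delta\cong\delta$, the $G$-kernel $\theta\otimes\delta$
is conjugate to that of $\alpha\otimes\delta$. The actions $\alpha\otimes\delta$
and $\delta$ are isometrically shift-absorbing actions on stable Kirchberg
algebras. Both are $KK^G$-equivalent to $0$, as they contain $\cO_2$ with the
trivial action as a tensor factor. They are therefore cocycle conjugate, and so
their $G$-kernels are conjugate.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $G$ be amenable, and let $\theta$ and $\theta'$ be $G$-kernels on simple
nuclear $C^*$-algebras. Then $\theta\otimes\delta\cong\theta'\otimes\delta$ if
and only if $\ob(\theta)=\ob(\theta')$. The conjugacy classes of
$\delta$-absorbing $G$-kernels on $\cO_2\otimes\K$ form a group under the tensor
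product, and $\ob$ is an isomorphism from this group onto $H^3(G,\T)$.
\end{theorem}

\begin{proof}
Conjugate $G$-kernels have the same obstruction, and $\ob(\delta)=0$. Conversely,
suppose that $\ob(\theta)=\ob(\theta')$. By Theorem \ref{thm:main} there is a
$G$-kernel $\psi$ on $\cO_2$ with $\ob(\psi)=-\ob(\theta)$. Two applications of
Lemma \ref{lem:absorb} give
\[
\theta\otimes\delta\;\cong\;\theta\otimes(\psi\otimes\theta'\otimes\delta)
\;\cong\;\theta'\otimes(\theta\otimes\psi\otimes\delta)
\;\cong\;\theta'\otimes\delta .
\]
So $\ob$ is injective on $\delta$-absorbing classes, and it is additive. Lemma
\ref{lem:absorb} also gives $\delta\otimes\delta\cong\delta$. Hence
$\theta\otimes\delta$ is a $\delta$-absorbing $G$-kernel on $\cO_2\otimes\K$ for
every $G$-kernel $\theta$ on $\cO_2$, and surjectivity follows from Theorem
\ref{thm:main}.
\end{proof}

\appendix

\section{Induced algebras for Polish groups}

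Let $\Gamma$ be a Polish group and $\Lambda$ a closed subgroup such that
$X=\Gamma/\Lambda$ is locally compact. Let $\beta$ be a continuous action of
$\Lambda$ on a $C^*$-algebra $D$. We call $f\colon\Gamma\to D$ equivariant if
$f(\gamma\eta)=\beta_\eta^{-1}(f(\gamma))$ for $\eta\in\Lambda$. Let $I$ be the
$C^*$-algebra of continuous equivariant functions with $\|f(\cdot)\|\in C_0(X)$.

There is no Haar measure on $\Lambda$, and $\Gamma\to X$ need not have local
sections, so the existence of elements of $I$ needs an argument. It is a case of
the theorem of Douady and dal Soglio-H\'erault \cite[Appendix C]{FD}, and we give
the proof for convenience.

\begin{lemma}\label{lem:app}
\begin{enumerate}
\item Evaluation at any $\gamma\in\Gamma$ maps $I$ onto $D$.
\item $I$ is separable.
\item Let $f,f_j\in I$, and suppose that the functions $\|f_j(\cdot)\|$ vanish at
infinity uniformly in $j$. If $f_j(\gamma_j)\to f(\gamma)$ whenever
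$\gamma_j\to\gamma$, then $f_j\to f$ in norm.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The oscillation of $f$ is
$\sup_\gamma\limsup_{\gamma'\to\gamma}\|f(\gamma')-f(\gamma)\|$. Let
$\gamma\in\Gamma$, $d\in D$ and $\varepsilon>0$. For every sufficiently small
open $V\ni\gamma$ we have $\|\beta_\eta(d)-d\|<\varepsilon$ for all
$\eta\in\Lambda\cap V^{-1}V$. Choose in $V$ one representative of each coset that
meets $V$, with $\gamma$ among them. Let $f_V$ be the equivariant function on
$V\Lambda$ with value $d$ at these representatives. It is within $\varepsilon$ of
$d$ on $V$, so its oscillation is at most $2\varepsilon$.

Now let $f$ be a bounded equivariant function of oscillation less than
$\varepsilon'$. Apply this construction at each $\gamma$ with $d=f(\gamma)$,
taking $V$ so small that $\|f-d\|<\varepsilon'$ on $V$. Then
$\|f_V-f\|\le\varepsilon'$ on $V\Lambda$. The images of the sets $V$ form an open
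cover of $X$. A partition of unity combines the $f_V$ into an equivariant
function $f'$ with $\|f'-f\|\le\varepsilon'$ and oscillation at most
$2\varepsilon$.

Start with some $f_V$ multiplied by a cut-off function on $X$, and repeat this
step with geometrically decreasing $\varepsilon$. The functions converge
uniformly to a continuous equivariant function, whose value at $\gamma$ is as
close to $d$ as we wish. After another cut-off it lies in $I$. So evaluation has
dense range, and it is onto because it is a $*$-homomorphism.

2) By 1), the open sets $\{(\gamma,d):\|f(\gamma)-d\|<1/j\}$ with $f\in I$ cover
$\Gamma\times D$ for each $j$. This space is second countable, so countably many
$f$ suffice. A partition of unity argument shows that the $C_0(X)$-module they
generate is dense in $I$.

3) Otherwise $\|f_j(\gamma_j)-f(\gamma_j)\|\ge\varepsilon$ along a subsequence,
for some $\varepsilon>0$. The cosets $\gamma_j\Lambda$ then stay in a compact
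set, so we may assume that they converge. Since $\Gamma\to X$ is open, we can
pass to a further subsequence and change representatives so that $\gamma_j$
converges. This does not change the norms, and it contradicts the hypothesis.
\end{proof}

\end{document}
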